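\documentclass[letterpaper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,parskip,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\spoke}{\mathord{\oslash}}

\title{\Large A short proof of the characterization of\\ uniformly 3-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
G\"oring, Hofmann, and Streicher showed that the uniformly $3$-connected graphs are precisely the graphs that can be built from cubic $3$-connected graphs by two operations. We give a short proof of this characterization that assumes only Menger's Theorem. We fix a root and consider the maximal vertex sets with smallest boundary. One application of inclusion-exclusion shows that exactly three edges leave each of them, and the sizes of these sets tell us which operation to undo. The same count proves that uniformly $k$-connected graphs are uniformly $k$-edge-connected for $k\le 3$. The sharp bound on the number of vertices of minimum degree follows as well.
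\end{abstract}

\section{Introduction}

This article gives a simpler proof of the structure theorem for uniformly $3$-connected graphs. Graphs are finite and have no loops, but parallel edges are permitted. Our notation is collected at the end of this section.

In a \emph{uniformly $k$-connected} graph, every two vertices are joined by $k$ independent paths and no two by $k+1$. The notion goes back to Beineke, Oellermann, and Pippert~\cite{BOP}. G\"oring, Hofmann, and Streicher~\cite{GHS} proved that two operations generate all uniformly $3$-connected graphs from the cubic ones, and they deduced that at least $(2n+2)/3$ of the $n$ vertices of such a graph have degree three. G\"oring and Hofmann~\cite{GH} studied this construction further. Xu~\cite{Xu} gave a construction that starts from $K_4$ alone, and Chen, Kou, Qin, Xu, and Yang~\cite{CKQXY} treated uniformly $4$-connected graphs.

The main difficulty in the characterization is to find cuts of three \emph{edges} when the hypothesis only limits the number of \emph{independent} paths. In~\cite{GHS} this is done by proving that uniformly $3$-connected graphs are uniformly $3$-edge-connected, a fact that had appeared earlier in work of Aboulker, Brettell, Havet, Marx, and Trotignon~\cite[Lemma~4.1]{ABHMT}. Both proofs exhibit four independent paths in a supposed counterexample. The one in~\cite{GHS} uses an induction on the connectivity, a distinction between adjacent and nonadjacent vertices, a closest separator, and two fans, one of which requires a lemma of its own. A separate analysis of separators and $3$-cuts is then needed to undo the second operation.

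We replace the construction of paths by one count, given in Lemma~\ref{lem:key}. It treats all $k\le3$ at once and makes no distinction between adjacent and nonadjacent vertices. The \emph{tight sets} that occur in it also shorten the rest of the proof. If one of them has two or more vertices, we can undo the first operation. Otherwise, all vertices but the root have degree three, and we can undo the second.

Measuring a set by its neighbors and its edges to a root, and uncrossing the sets of smallest measure, is a standard technique in rooted connectivity; see Cheriyan, Jord\'an, and Nutov~\cite{CJN}. Our contribution is the observation that, for $k\le 3$, two \emph{disjoint} tight sets can be merged as soon as two edges join them, together with its use in the characterization. The two operations, the plan of the induction, the rerouting in Lemma~\ref{lem:bridge}, and the argument of Section~\ref{sec:degrees} come from~\cite{GHS}. We prove everything we need from that article.

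\textbf{Outline.} Section~\ref{sec:basic} introduces boundaries and tight sets. Section~\ref{sec:inclusion} contains the counting lemma and the passage from vertex- to edge-connectivity. We prove the characterization in Section~\ref{sec:construction} and derive the degree bound in Section~\ref{sec:degrees}.

We follow Diestel~\cite{Diestel} for standard terms. Paths between two vertices are \emph{independent} if they are distinct and share no inner vertex. For distinct vertices $v$ and $w$ of a graph $G$, we write $\kappa_G(v,w)$ for the largest number of independent $v$-$w$ paths and $\lambda_G(v,w)$ for the largest number of edge-disjoint ones, dropping the index when the graph is clear. Note that $\kappa\le\lambda$. A \emph{separator} is a vertex set whose deletion leaves a disconnected graph, and $G$ is \emph{$k$-connected} if it has more than $k$ vertices and no separator with fewer than $k$ vertices. For $B\subseteq V(G)$, let $N(B)$ be the set of vertices outside $B$ with a neighbor in $B$, and let $d(B)$ be the number of edges \emph{leaving} $B$, that is, having exactly one end in $B$. We identify components with their vertex sets.

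\section{Boundaries and tight sets}\label{sec:basic}

\begin{definition}
A graph on more than $k$ vertices is \emph{uniformly $k$-connected} if $\kappa(v,w)=k$ for all distinct vertices $v,w$. A graph on at least two vertices is \emph{uniformly $k$-edge-connected} if $\lambda(v,w)=k$ for all distinct vertices $v,w$.
\end{definition}

The only result we quote is Menger's Theorem, in its local and global form~\cite[Section~3.3]{Diestel}. Both forms remain valid in the presence of parallel edges, as one sees by passing to the underlying simple graph.

\begin{theorem}[Menger]\label{thm:menger}
For distinct nonadjacent vertices $v,w$ of a graph $G$, the number $\kappa(v,w)$ is the least size of a set $S\subseteq V(G)\setminus\{v,w\}$ such that $G-S$ has no $v$-$w$ path. A graph on more than $k$ vertices is $k$-connected if and only if $\kappa(v,w)\ge k$ for all distinct vertices $v,w$.
\end{theorem}

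It follows that a uniformly $k$-connected graph is $k$-connected, and also that it is simple. Indeed, its underlying simple graph is $k$-connected, so it contains $k$ independent paths between any two vertices, and a parallel edge would provide one more.

\begin{definition}
Fix a vertex $r$ of a graph $G$, called the \emph{root}. The \emph{boundary} $\partial B$ of a set $B\subseteq V(G)\setminus\{r\}$ consists of the vertices in $N(B)\setminus\{r\}$ and the edges between $r$ and $B$.
\end{definition}

We always have $|\partial B|\le d(B)$. In a simple graph, equality holds if every vertex in $\partial B$ has only one neighbor in $B$. Boundaries let us state Menger's Theorem without reference to adjacency.

\begin{lemma}\label{lem:menger}
For every vertex $w\ne r$, we have $\kappa(r,w)=\min\{|\partial B| : w\in B\subseteq V(G)\setminus\{r\}\}$.
\end{lemma}
\begin{proof}
An $r$-$w$ path enters $B$ either along an edge in $\partial B$ or from an inner vertex in $\partial B$, so $\kappa(r,w)\le|\partial B|$. For the converse, let $F$ be the set of edges joining $r$ and $w$. By Theorem~\ref{thm:menger}, some set $S$ of $\kappa(r,w)-|F|$ vertices separates $r$ from $w$ in $G-F$. The component $B$ of $G-F-S$ containing $w$ satisfies $\partial B\subseteq S\cup F$.
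\end{proof}

Let $G$ be uniformly $k$-connected with root $r$. Call a nonempty set $B\subseteq V(G)\setminus\{r\}$ \emph{tight} if $|\partial B|\le k$. Lemma~\ref{lem:menger} gives the two facts we use.
\begin{itemize}
\item[(a)] Every nonempty set $B\subseteq V(G)\setminus\{r\}$ has $|\partial B|\ge k$. So tight sets have $|\partial B|=k$.
\item[(b)] Every vertex other than $r$ lies in a tight set.
\end{itemize}

\section{From uniform connectivity to uniform edge-connectivity}\label{sec:inclusion}

The following lemma is the heart of the article. Maximality refers to inclusion.

\begin{lemma}\label{lem:key}
Let $G$ be uniformly $k$-connected with $k\le3$, and let the root be arbitrary. Then every maximal tight set $B$ satisfies $d(B)=k$.
\end{lemma}
\begin{proof}
Otherwise some vertex $x\in\partial B$ has two neighbors $b,b'\in B$. By~(b), there is a tight set $D$ containing $x$. Write $A^+=A\cup\partial A$ for $A\subseteq V(G)\setminus\{r\}$, and put
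\[
Z=(B^+\cap D^+)\setminus(B\cap D).
\]
Since $(B\cup D)^+=B^+\cup D^+$, inclusion-exclusion yields
\[
|\partial(B\cup D)|=|B^+\cup D^+|-|B\cup D|=|\partial B|+|\partial D|-|Z|=2k-|Z|.
\]
If $B\cap D\neq\emptyset$, then $Z$ contains $\partial(B\cap D)$, so $|Z|\ge k$ by~(a). If $B\cap D=\emptyset$, then $Z$ contains $x$, $b$, and $b'$, so $|Z|\ge3\ge k$. In both cases $B\cup D$ is tight. As $x\in D\setminus B$, this contradicts the maximality of $B$.
\end{proof}

We immediately obtain the theorem of~\cite{GHS} on edge-disjoint paths, whose case $k=3$ is~\cite[Lemma~4.1]{ABHMT}.

\begin{theorem}\label{thm:inclusion}
Let $G$ be $k$-connected, where $0\le k\le3$. If $\lambda(v,w)>k$ for some pair of vertices, then $\kappa(v',w')>k$ for some pair of vertices.
\end{theorem}
\begin{proof}
If not, then $G$ is uniformly $k$-connected. Take $v$ as the root. By~(b), the vertex $w$ lies in a maximal tight set $B$, and Lemma~\ref{lem:key} gives $\lambda(v,w)\le d(B)=k$, a contradiction.
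\end{proof}

Together with $\kappa\le\lambda$, this has the following consequence.

\begin{corollary}
For $1\le k\le3$, the uniformly $k$-connected graphs are exactly the $k$-connected graphs that are uniformly $k$-edge-connected.
\end{corollary}

Both statements fail for $k=4$, as examples in~\cite{ABHMT,GHS} show. The count still gives a bound for every $k\ge3$. If a vertex $x\in\partial B$ had $k-1$ neighbors in a maximal tight set $B$, then $x$ and these neighbors would be $k$ elements of $Z$ in the disjoint case, and the same contradiction would arise. So each element of $\partial B$ accounts for at most $k-2$ edges leaving $B$, and every uniformly $k$-connected graph satisfies
\begin{equation}\label{eq:general}
\lambda(v,w)\le k(k-2)\quad\text{for all distinct vertices }v,w.
\end{equation}

\section{The construction of uniformly 3-connected graphs}\label{sec:construction}

As in~\cite{GHS}, let $\mathcal G$ be the smallest class of graphs that contains all cubic $3$-connected graphs and is closed under the following two operations on simple graphs.
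\begin{enumerate}
\item \emph{Bridge operation.} Take disjoint graphs $G_1$ and $G_2$, a vertex $v_1$ of degree three in $G_1$ with neighbors $x_1,x_2,x_3$, and a vertex $v_2$ of degree three in $G_2$ with neighbors $y_1,y_2,y_3$. Form
\[
(G_1-v_1)\cup(G_2-v_2)+x_1y_1+x_2y_2+x_3y_3.
\]
The set of possible results is denoted by $G_1\oplus G_2$.
\item \emph{Spoke operation.} Take a graph $H$, a vertex $r$ such that all other vertices have degree three, and an edge $ab$ not incident with $r$. With a new vertex $u$, form
\[
H-ab+u+ua+ub+ur.
\]
The set of possible results is denoted by $\spoke(H)$.
\end{enumerate}
We first determine how these operations affect uniform $3$-connectivity.

\begin{lemma}\label{lem:bridge}
A graph $G\in G_1\oplus G_2$ is uniformly $3$-connected if and only if $G_1$ and $G_2$ are.
\end{lemma}
\begin{proof}
Let $X=V(G_1)\setminus\{v_1\}$ and $Y=V(G_2)\setminus\{v_2\}$. Under either hypothesis, $G[X]$ and $G[Y]$ are connected. This is clear if $G_1$ and $G_2$ are $3$-connected. If $G$ is $3$-connected, then three edges leave each component of $G[X]$ or $G[Y]$, while $d(X)=d(Y)=3$.

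Let $p,q\in X$ be distinct. A $p$-$q$ path in $G$ that visits $Y$ uses two of the three edges $x_iy_i$. So a family of independent $p$-$q$ paths has at most one member visiting $Y$ in $G$, just as it has at most one member visiting $v_1$ in $G_1$. Exchanging a passage through the connected graph $G[Y]$ for a passage through $v_1$, or conversely, shows that
\[
\kappa_G(p,q)=\kappa_{G_1}(p,q).
\]
In the same way, $\kappa_G$ and $\kappa_{G_2}$ agree on pairs in $Y$.

Now let $p\in X$ and $q\in Y$. Three independent $p$-$q$ paths in $G$ use one edge $x_iy_i$ each. They therefore split into three independent $p$-$v_1$ paths in $G_1$ and three independent $v_2$-$q$ paths in $G_2$. Conversely, any two such triples combine to three independent $p$-$q$ paths. Since none of the following numbers can exceed three,
\[
\kappa_G(p,q)=3\quad\Longleftrightarrow\quad\kappa_{G_1}(p,v_1)=\kappa_{G_2}(v_2,q)=3.
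\]
This covers all pairs of vertices in the three graphs, each of which has at least four vertices.
\end{proof}

\begin{lemma}\label{lem:spoke}
Let $G=H-ab+u+ua+ub+ur\in\spoke(H)$, and take $r$ as the root of $G$.
\begin{enumerate}
\item If $H$ is uniformly $3$-connected, then so is $G$.
\item If $G$ is uniformly $3$-connected and all its tight sets are singletons, then $H$ is uniformly $3$-connected.
\end{enumerate}
\end{lemma}
\begin{proof}
In both graphs all vertices except $r$ have degree three. So both have at least four vertices and satisfy $\kappa\le3$, and we only have to exclude separators of size at most two.

For the first claim, delete at most two vertices from $G$. Since $G$ contains a subdivision of $H$, the remaining vertices of $H$ lie in one component. If $u$ remains, then so does one of its three neighbors. Hence the remaining graph is connected.

For the second claim, suppose that $H$ has a separator $S$ with $|S|\le2$. Choose a component $C$ of $H-S$ that does not contain $r$. Let $B=C\cup\{u\}$ if $C$ contains $a$ or $b$, and let $B=C$ otherwise. In the former case $a,b\in C\cup S$, because $ab\in E(H)$. So every edge of $G$ leaving $B$ ends in $S$, except possibly $ur$. Since $G$ is $3$-connected, $S$ does not separate $B$ in $G$ from the other components of $H-S$. The exception therefore occurs, which means that $u\in B$ and $r\notin S$. But then $\partial B\subseteq S\cup\{ur\}$, and $B$ is a tight set with at least two vertices, a contradiction.
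\end{proof}

\begin{theorem}[G\"oring, Hofmann, and Streicher~\cite{GHS}]\label{thm:main}
A graph is uniformly $3$-connected if and only if it belongs to $\mathcal G$.
\end{theorem}
\begin{proof}
Cubic $3$-connected graphs are uniformly $3$-connected. By Lemmas~\ref{lem:bridge} and~\ref{lem:spoke}, so are all members of $\mathcal G$.

For the converse, let $G$ be uniformly $3$-connected and use induction on $|V(G)|$. If $G$ is cubic, it belongs to $\mathcal G$. Otherwise, choose a root $r$ of degree at least four.

Suppose first that some tight set has at least two vertices. Extend it to a maximal tight set $Y$ and let $X=V(G)\setminus Y$. By Lemma~\ref{lem:key}, exactly three edges $x_1y_1,x_2y_2,x_3y_3$ join $X$ to $Y$, where $x_i\in X$ and $y_i\in Y$. As $r\in X$ has degree at least four, we have $|X|\ge2$ as well. The three edges are pairwise disjoint: if, say, $x_1=x_2$, then $\{x_1,y_3\}$ separates the nonempty sets $X\setminus\{x_1\}$ and $Y\setminus\{y_3\}$, and the other cases are symmetric. Hence $G\in G_1\oplus G_2$, where $G_1$ and $G_2$ are the simple graphs obtained by shrinking $Y$ and $X$, respectively, to a single vertex. Both are smaller than $G$ and uniformly $3$-connected by Lemma~\ref{lem:bridge}. By induction they lie in $\mathcal G$, and so does $G$.

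Now suppose that all tight sets are singletons. By~(b), every vertex $y\ne r$ then has degree $|\partial\{y\}|=3$. Let $u$ be a neighbor of $r$, and let $a$ and $b$ be the other two neighbors of $u$. If $a$ and $b$ were adjacent, only three edges would leave $\{u,a,b\}$, and this set would be tight. So $H=G-u+ab$ is simple and $G\in\spoke(H)$. By Lemma~\ref{lem:spoke}, the graph $H$ is uniformly $3$-connected. By induction it lies in $\mathcal G$, and so does $G$.
\end{proof}

\section{The number of vertices of minimum degree}\label{sec:degrees}

For completeness, we derive the remaining main result of~\cite{GHS}.

\begin{theorem}
A uniformly $3$-connected graph on $n$ vertices has minimum degree three, and at least $\lceil(2n+2)/3\rceil$ of its vertices have this degree. Equality is attained for every $n\ge4$.
\end{theorem}
\begin{proof}
All degrees are at least three. Let $t$ be the number of vertices of larger degree. The bound is equivalent to $3t\le n-2$, which we verify along the construction of Theorem~\ref{thm:main}. A cubic graph has $t=0$. The result of a spoke operation has $t\le1$ and $n\ge5$. Under the bridge operation, both $t$ and $n-2$ are additive. This proves the bound.

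For $n=4$, equality is attained by $K_4$. For $n\ge5$, write $n-2=3m+s$ with $m\ge1$ and $s\in\{0,1,2\}$. All wheels arise from $K_4$ by spoke operations. Start with the wheel on $5+s$ vertices and attach $m-1$ wheels on five vertices, one after another, by bridge operations. The result has $n$ vertices and $t=m=\lfloor(n-2)/3\rfloor$.
\end{proof}

\section{Conclusions and a related problem}

The tight sets with respect to a single root suffice both to find the small edge cuts of a uniformly $3$-connected graph and to decompose it. The restriction $k\le3$ enters Lemma~\ref{lem:key} at one point, where the vertices $x$, $b$, and $b'$ must supply $k$ elements of $Z$.

G\"oring, Hofmann, and Streicher~\cite{GHS} asked under which conditions edge-disjoint paths force independent paths. Inequality~\eqref{eq:general} provides one such condition: for $k\ge3$, a $k$-connected graph with $k(k-2)+1$ edge-disjoint paths between two vertices has $k+1$ independent paths between some two vertices. This is best possible for $k=3$. We do not know the best threshold for $k\ge4$.

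\end{document}
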